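\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,lmodern}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\f{\varphi}
\def\D{\Delta}
\def\G{\Gamma}
\def\L{\Lambda}
\def\dq{\delta_{q}}
\def\sq{\sigma_{q}}
\def\wt{\widetilde}
\def\Id{\mathrm{Id}}
\def\GL{\mathrm{GL}}
\def\Diag{\mathrm{Diag}}
\def\Re{\operatorname{Re}}

\begin{document}
\sloppy
\title[A short proof of the $q$-deformation theorem]{A short proof of the $q$-deformation theorem for meromorphic solutions of linear differential equations.}
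\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Dreyfus: if the slopes of a linear differential equation have multiplicity one, then a basis of its solutions is the limit, as $q$ goes to $1$, of the solutions that Ramis, Sauloy and Zhang attach to a family of linear $q$-difference equations. We obtain this for every basis. For the explicit family introduced by Dreyfus, we show that the formal gauge transformation converges, and that the whole fundamental solution is given by one infinite product. Its limit is then found with Montel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
For a real number $q>1$, let us write
$$\sq f(z):=f(qz),\qquad \dq:=\frac{\sq-\Id}{q-1},\qquad \d:=z\frac{d}{dz}.$$
Since $\dq$ degenerates into $\d$ as $q\to 1$, one may try to recover the solutions of a linear differential equation $\wt\D$ as limits of solutions of linear $q$-difference equations $\D_q$. Among the many solutions of $\D_q$, it is natural to use those singled out by Ramis, Sauloy and Zhang in \cite{RSZ}. The main result of Dreyfus in \cite{D2} asserts that this can be done when all the slopes of $\wt\D$ have multiplicity one. Our aim is to give a short proof of this result.
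\begin{center}
$\ast\ast\ast$
\end{center}
For Fuchsian systems, the convergence of the local solutions was established by Sauloy in \cite{S00}. At an irregular singularity, the solutions of $\wt\D$ involve Borel-Laplace sums of divergent series. Di Vizio and Zhang obtained such sums as limits of convergent $q$-series in \cite{DVZ}, and Dreyfus obtained them as limits of $q$-Borel-Laplace sums in \cite{D1}. The solutions of \cite{RSZ} are defined differently, by means of the Birkhoff-Guenther normal form, and the behaviour of this normal form as $q\to1$ is hard to follow.

In \cite{D2}, Dreyfus writes down an explicit family $\D_q$. He expresses the solutions of \cite{RSZ} with nested Jackson integrals and boundary terms, and evaluates the boundary terms with $q$-Gevrey asymptotics. He then proves a confluence theorem under five hypotheses, by induction on the entries. The verification of these hypotheses uses the limits of $q$-exponentials and of quotients of theta functions.

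Two observations allow us to omit these steps. The first is that, for this family, the formal gauge transformation to the diagonal form \emph{converges}. The normal form is therefore diagonal, and there is nothing to sum. The second is that, once the diagonal solutions are factored out, the matrix of the system is $O(z)$ uniformly in $q$. The system is then solved by an infinite product, and Montel's theorem gives the limit of all the entries at once. The same product also provides the diagonal solutions.

The ingredients have the following origins. The explicit family is due to Dreyfus, and so is the idea of comparing consecutive diagonal entries along a $q$-spiral (\cite{D2}, Lemma~4.16\footnote{The numbering is that of the arXiv version of \cite{D2}.}). Infinite products are the classical way to solve regular $q$-difference systems, and their confluence is studied in \cite{S00}. The convergence of the gauge transformation, which we check directly, is an instance of a phenomenon that goes back to Adams, see \cite{S04}. The discrete Laplace integral of Lemma~\ref{lemlap} comes from \cite{DSK,DVZ}, and serves the same purpose in \cite{D2}.
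\begin{center}
$\ast\ast\ast$
\end{center}
Here is the plan of the paper. In $\S\ref{sec1}$ and $\S\ref{sec2}$, we recall the definitions needed to state the results. In $\S\ref{sec3}$, we study the infinite product. In $\S\ref{sec41}$, we prove the main result of \cite{D2} as it is stated in the introduction of that paper, and we remove all restrictions on the basis. The precise statement is Theorem~\ref{theoA}.

\begin{theointro}
Let $\wt\D$ be a linear differential equation of order at least two whose slopes have multiplicity one. For every basis of solutions of $\wt\D$ on a sector, there are linear $q$-difference equations $\D_q$, converging to $\wt\D$, with bases of solutions given by \cite{RSZ} that converge to this basis.
\end{theointro}

In $\S\ref{sec42}$, we prove the explicit form of the result, which is Theorem~4.15 of \cite{D2}. The precise statement is Theorem~\ref{theoB}.

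\begin{theointro}
Let $\D_q$ be the family constructed in \cite{D2}. On a small sector around any admissible direction, its solutions given by \cite{RSZ} converge to the fundamental solution of $\wt\D$ defined by iterated integrals from the origin.
\end{theointro}

Up to finitely many exceptions, the admissible directions are those in which the iterated integrals converge. On this point \cite{D2} needs two corrections, which we explain in $\S\ref{sec43}$. Some equations of order four have no such direction, so that only the first theorem applies to them. Moreover, finitely many rays may carry poles of the solutions, and must be avoided.

\section{Local preliminaries on linear differential equations}\label{sec1}
We use the standard notations $\C\{z\}\subset\C[[z]]$ for convergent and formal power series, $\C(\{z\})\subset\C((z))$ for their fraction fields, and $v_0$ for the valuation. A \emph{sector} is a set
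$$D=D_{d,a,\e}:=\left\{re^{i\theta}\ \middle|\ 0<r<a,\ |\theta-d|<\e\right\},\qquad d\in\R,\quad a>0,\quad 0<\e<\pi.$$

We fix a monic operator $\wt\D$ of order $m\geq2$, with coefficients in $\C(\{z\})$, whose Newton polygon has only slopes of multiplicity one. Equivalently, see \cite{VdPS}, $\S3.3$,
$$\wt\D=(\d-\wt f_m)\cdots(\d-\wt f_1),\qquad \wt f_j\in\C((z)),$$
where the valuations $\mu_j:=v_0(\wt f_j)$ satisfy $\mu_1<\dots<\mu_m$ and $\mu_{m-1}<0$. The slopes are the integers $\max(0,-\mu_j)$. We denote by $\a_j$ the leading coefficient of $\wt f_j$, and we write
$$\wt f_j=P_j+\wt\f_j,\qquad P_j\in\C[z^{-1}],\quad\wt\f_j\in z\C[[z]].$$
The rest of this section serves only to define the objects of $\S\ref{sec42}$.

\begin{defi}\label{defsum}
Let $\k\in\N^*$. A series $\wt\f=\sum_{n\geq1}\b_n\G(1+n/\k)z^n$ is \emph{$\k$-summable in the direction $d$} if $\b(\zeta):=\sum_{n\geq1}\b_n\zeta^n$ converges near $0$ and extends analytically to some unbounded region $|\arg\zeta-d|<\e$, with a bound $|\b(\zeta)|\leq J|\zeta|\exp(L|\zeta|^\k)$. Its sum is given, for $z\in D_{d,a,\e}$ with $a$ small, by
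$$S^d(\wt\f)(z):=\int_0^\infty\b(zt^{1/\k})e^{-t}\,dt.$$
\end{defi}

\begin{theo}[\cite{B}, $\S6.4$ and $\S7.2$]\label{theosum}
There is a set $\wt\Sigma\subset\R$, finite modulo $2\pi$, with the following property. For $d\notin\wt\Sigma$, each $\wt\f_j$ is a finite sum of series $\wt\f_{j,\ell}\in z\C[[z]]$ that are $\k_{j,\ell}$-summable in the direction $d$, and the functions $\wt f_j^d:=P_j+\sum_\ell S^d(\wt\f_{j,\ell})$ satisfy $\wt\D=(\d-\wt f^d_m)\cdots(\d-\wt f^d_1)$.
\end{theo}

The equation $\wt\D\wt y=0$ then amounts to the system $\d\wt Y=\wt C^d\wt Y$, where $\wt C^d$ has diagonal entries $\wt f_1^d,\dots,\wt f_m^d$, entries $1$ just above the diagonal, and entries $0$ elsewhere.

\section{Local preliminaries on linear $q$-difference equations}\label{sec2}
In this section $q>1$ is fixed. We recall the definition of the solutions of \cite{RSZ} when the slopes have multiplicity one. Put $G[A]:=(\sq G)AG^{-1}$, and consider a system $\sq Y=AY$, with $A\in\GL_m(\C(\{z\}))$, such that
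$$A=\hat G[A_0],\qquad\hat G\in\GL_m(\C((z))),\qquad A_0=\Diag(t_1z^{\nu_1},\dots,t_mz^{\nu_m}).$$
Here $t_j\in\C^*$, and the slopes $-\nu_j$ are distinct integers. We say that a matrix is \emph{unitriangular} if its diagonal entries are $1$ and its $(j,k)$ entry vanishes whenever $\nu_j>\nu_k$. This spares us the permutation that would put the $\nu_j$ in increasing order.

\begin{theo}[\cite{RSZ}, $\S3.3$ and Theorem 6.1.2]\label{theorsz}
There is a unique factorization $\hat G=F\hat H$, with $F\in\GL_m(\C(\{z\}))$ and $\hat H$ unitriangular, such that $T:=\hat H[A_0]$ is in Birkhoff-Guenther normal form, that is, $T_{j,k}\in\sum_{\nu_j\leq\nu<\nu_k}\C z^\nu$ for $j\neq k$.

For $\l\in\C^*$ outside finitely many $q$-spirals, there is a unique unitriangular matrix $\hat H^{[\l]}$, meromorphic on $\C^*$, such that $T=\hat H^{[\l]}[A_0]$ and such that, for $\nu_j<\nu_k$, the poles of its $(j,k)$ entry near $0$ lie on $-\l q^\Z$ and have order at most $\nu_k-\nu_j$.
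\end{theo}

The \emph{solutions given by \cite{RSZ}} are the matrices
$$U_\L^{[\l]}:=F\hat H^{[\l]}\L,$$
where $\L$ is an invertible diagonal matrix, meromorphic on $\C^*$, with $\sq\L=A_0\L$. We identify them with their meromorphic continuations. The words ``for every $\l$'' will refer to the values allowed in Theorem~\ref{theorsz}. We need only the following trivial case of the construction.

\begin{lem}\label{lemsplit}
Let $u_1,\dots,u_m$ be non zero meromorphic functions on a punctured neighbourhood of $0$, such that the quotients $\sq u_j/u_j$ belong to $\C(\{z\})$ and have distinct valuations. Let $V\in\GL_m(\C(\{z\}))$, and assume that $U:=V\,\Diag(u_j)$ is a solution of $\sq Y=AY$. Then there exists $\L$ such that $U=U_\L^{[\l]}$ for every $\l$.
\end{lem}

\begin{proof}
Write $\sq u_j/u_j=t_jz^{\nu_j}b_j$ with $b_j\in1+z\C\{z\}$. The product $\gamma_j(z):=\prod_{n\geq1}b_j(q^{-n}z)$ belongs to $1+z\C\{z\}$ and satisfies $\sq\gamma_j=b_j\gamma_j$. Hence $\L:=\Diag(u_j/\gamma_j)$ satisfies $\sq\L=A_0\L$, and this equation extends it meromorphically to $\C^*$. We have $U=\hat G\L$ and $A=\hat G[A_0]$, with $\hat G:=V\,\Diag(\gamma_j)$. Since $\hat G$ converges, uniqueness in Theorem~\ref{theorsz} gives $F=\hat G$, $T=A_0$ and $\hat H^{[\l]}=\Id$.
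\end{proof}

\section{Product representation of the solutions}\label{sec3}
We now let $q$ vary, and we put $h:=q-1$. All assertions are made for $q$ close to $1$. The letter $M$ denotes positive constants, independent of $z$ and $q$, and $\|\cdot\|$ is an operator norm.

We write $y\to\wt y$ on $D$ if every point of $D$ has a neighbourhood on which $y(\cdot,q)$ is analytic for $q$ close to $1$ and converges uniformly to $\wt y$. The convergence is then uniform on the compact subsets of $D$. The formula $\dq y(z)=z\int_0^1y'(z+shz)\,ds$ shows that
\begin{equation}\label{eqder}
y\to\wt y\quad\Longrightarrow\quad\dq y\to\d\wt y,
\end{equation}
and the same holds along any sequence of values of $q$ tending to $1$.

\begin{propo}\label{propo}
Let $B(z,q)$ be a square matrix, analytic on a sector $D$, such that $\|B\|\leq M|z|$ and $B\to\wt B$ on $D$. Then
$$\Pi_B(z,q):=\big(\Id+hB(q^{-1}z,q)\big)\big(\Id+hB(q^{-2}z,q)\big)\cdots$$
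is analytic on $D$ and satisfies $\dq\Pi_B=B\Pi_B$. Moreover, $\Pi_B\to\wt\Pi$ on $D$, where $\wt\Pi$ is the unique solution of $\d\wt\Pi=\wt B\wt\Pi$ that tends to $\Id$ at $0$. The matrix $\wt\Pi$ is invertible on $D$.
\end{propo}

\begin{proof}
Since $h\sum_{n\geq1}q^{-n}=1$, the product converges uniformly on $D$, and
\begin{equation}\label{eqbound}
\|\Pi_B-\Id\|\leq e^{M|z|}-1.
\end{equation}
Clearly $\sq\Pi_B=(\Id+hB)\Pi_B$. By Montel's theorem, the $\Pi_B$ form a normal family. By (\ref{eqder}) and (\ref{eqbound}), every limit point as $q\to1$ is a solution of $\d\wt Y=\wt B\wt Y$ that tends to $\Id$ at $0$. Such a solution is invertible near $0$, hence on $D$. Two of them differ by a constant right factor, which must be $\Id$. So there is only one limit point.
\end{proof}

Polar parts are treated by using the product both at $0$ and at $\infty$.

\begin{lem}\label{lemE}
Let $P\in\C[z^{-1}]$ and $D=D_{d,a,\e}$. There is a solution $E_P(z,q)$ of $\sq E_P=(1+hP)E_P$, meromorphic on $\C^*$, that converges on $D$ to a function $\wt E_P$ without zeros.
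\end{lem}

\begin{proof}
Put $\phi(z):=P(\infty)z/(z+e^{id})$ and $\psi:=(\phi-P)/(1+hP)$. These functions are rational, with $\phi(0)=\psi(\infty)=0$. Therefore
$$E_P(z,q):=\prod_{n\geq1}\big(1+h\phi(q^{-n}z)\big)\prod_{n\geq0}\big(1+h\psi(q^nz)\big)$$
is meromorphic on $\C^*$, and $\sq E_P/E_P=(1+h\phi)/(1+h\psi)=1+hP$. The first product is $\Pi_\phi$, and Proposition~\ref{propo} applies to it because $-e^{id}\notin\overline D$. The second one is $\Pi_B(1/z)$, where $B(w):=\psi(1/(qw))$. For any $R>0$, Proposition~\ref{propo} applies to $B$ on $D_{-d,R,\e}$: on this sector, the numerator of $B$ is bounded by $M|w|$ and converges, and the denominator tends uniformly to $1$.
\end{proof}

\section{$q$-deformation of a basis of meromorphic solutions}\label{sec4}
We regard a system $\dq Y=CY$ as the system $\sq Y=(\Id+hC)Y$.

\subsection{$q$-deformation of an arbitrary basis.}\label{sec41}
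Here we deform the solutions first, and deduce the equation from them.

\begin{theo}\label{theoA}
Let $D$ be a sector on which the coefficients of $\wt\D$ are analytic, and let $\wt y_1,\dots,\wt y_m$ be any basis of solutions of $\wt\D$ on $D$. There are monic operators $\D_q\in\C(z)[\dq]$ of order $m$, with the same slopes as $\wt\D$, whose coefficients converge on $D$ to those of $\wt\D$. They may be chosen so that, for some $\L(z,q)$, the solution $U_\L^{[\l]}$ of the companion system is independent of $\l$ and satisfies
$$U_\L^{[\l]}\to\big(\d^{j-1}\wt y_k\big)_{j,k}\quad\hbox{on }D.$$
\end{theo}

\begin{proof}
By Runge's theorem, there are polynomials $\pi_k(z,q)$ such that $\pi_k\to\wt y_k/\wt E_{P_k}$ on $D$. Put $y_k:=\pi_kE_{P_k}$ and $W:=(\dq^{j-1}y_k)_{j,k}$. By (\ref{eqder}), $W$ converges to $\wt W:=(\d^{j-1}\wt y_k)_{j,k}$, which is invertible on $D$. Since $\C(z)E_{P_k}$ is stable under $\dq$, it follows that $W=V\,\Diag(E_{P_k})$ with $V\in\GL_m(\C(z))$, and that $(\dq W)W^{-1}$ has rational entries. By the definition of $W$, the latter matrix is the companion matrix of a monic operator $\D_q$. It converges to $(\d\wt W)\wt W^{-1}$, which is the companion matrix of $\wt\D$. The valuations $v_0(1+hP_k)=\min(0,\mu_k)$ are distinct, and their opposites are the slopes of $\wt\D$. We conclude with Lemma~\ref{lemsplit}.
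\end{proof}

\begin{rem}
The construction is explicit if $\e<\pi/2$ and $a$ is small. Indeed, $D$ then lies in a disc $|z-z_0|<|z_0|$ on which $\wt y_k/\wt E_{P_k}$ is analytic, and we may take for $\pi_k$ the Taylor polynomial of degree $\lfloor1/h\rfloor$ of this function at $z_0$.
\end{rem}

\subsection{$q$-deformation of the iterated integrals.}\label{sec42}
We turn to the particular basis and the particular family of equations considered in \cite{D2}.

\begin{center}
\textbf{Step 1: The admissible directions.}
\end{center}

Let $d\notin\wt\Sigma$, and choose non zero solutions $\wt u_j$ of $\d\wt u_j=\wt f_j^d\wt u_j$. Let $\wt U^d=(\wt u_{j,k})$ be the upper triangular matrix defined by
\begin{equation}\label{eqint}
\wt u_{j,j}:=\wt u_j,\qquad\wt u_{j,k}(z):=\wt u_j(z)\int_0^z\frac{\wt u_{j+1,k}(t)}{\wt u_j(t)}\,\frac{dt}{t}\quad(j<k),
\end{equation}
provided that these integrals, taken along segments, converge.

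\begin{defi}
A direction $d\notin\wt\Sigma$ is \emph{admissible} if the following conditions hold.
\begin{trivlist}
\item \textbf{(A1)} For $1\leq j<m$, we have $\Re(\a_je^{i\mu_jd})<0$.
\item \textbf{(A2)} If $\mu_m<0$, then $\a_me^{i\mu_md}\notin\R_{<0}$.
\end{trivlist}
\end{defi}

On the ray $\arg t=\theta$, we have $\log|\wt u_{j+1}/\wt u_j|=\big(\Re(\a_je^{i\mu_j\theta})/|\mu_j|+o(1)\big)|t|^{\mu_j}$ as $t\to0$. So the integral defining $\wt u_{j,j+1}$ diverges if $\Re(\a_je^{i\mu_j\theta})>0$. Consequently, \emph{if $\wt U^d$ is defined on a sector, then all but finitely many directions of this sector are admissible.}

We fix an admissible direction $d$, and put $D:=D_{d,a,\e}$. As in \cite{D2}, the numbers $a$ and $\e$ are chosen sufficiently small, independently of $q$.

\begin{center}
\textbf{Step 2: The family of equations.}
\end{center}

Put $p:=1/q$, $(x;p)_\infty:=\prod_{n\geq0}(1-xp^n)$ and $\G_p(s):=(1-p)^{1-s}(p;p)_\infty/(p^s;p)_\infty$.

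\begin{lem}\label{lemlap}
Let $\wt\f$ be as in Definition~\ref{defsum}. The series $\f(z,q):=\sum_{n\geq1}\b_n\G_p(1+n/\k)z^n$ converges near $0$ and extends analytically to $D$. On $D$, we have $|\f|\leq M|z|$ and $\f\to S^d(\wt\f)$.
\end{lem}

\begin{proof}
Let $\omega_p$ be the positive measure that has mass $p^n(p^{n+1};p)_\infty$ at the point $p^n/(1-p)$, for each $n\geq0$. Euler's identity $\sum_{n\geq0}x^n(p^{n+1};p)_\infty=(p;p)_\infty/(x;p)_\infty$, at $x=p^{1+s}$, reads
\begin{equation}\label{eqmom}
\int t^s\,d\omega_p(t)=\G_p(1+s),\qquad s\geq0.
\end{equation}
Thus $\omega_p$ is a probability measure. Its $n$-th moment $\prod_{\ell=1}^n(1+p+\dots+p^{\ell-1})$ is at most $n!$ and tends to $n!$. Hence $\int e^{t/2}d\omega_p\leq2$. Moreover, $\omega_p$ converges weakly to the exponential law $e^{-t}dt$, since this law is determined by its moments (\cite{Bi}, Theorems 30.1 and 30.2).

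If $La^\k<1/4$, then $|\b(zt^{1/\k})|\leq M|z|e^{t/4}$ for $z\in D$ and $t\geq0$. So the function
$$z\mapsto\int\b(zt^{1/\k})\,d\omega_p(t)$$
is analytic on $D$ and bounded by $2M|z|$. As $\omega_p$ has bounded support, we may integrate termwise for $z$ near $0$, and (\ref{eqmom}) shows that this function continues $\f$. The range $t>R$ contributes at most $2M|z|e^{-R/4}$ to the integral, uniformly in $q$. Weak convergence therefore gives $\f\to S^d(\wt\f)$ pointwise, and Vitali's theorem makes the convergence locally uniform.
\end{proof}

Let $\f_j$ be the sum of the functions that Lemma~\ref{lemlap} attaches to the series $\wt\f_{j,\ell}$ of Theorem~\ref{theosum}. Put $Q_j:=P_{j+1}-P_j-1$ for $j<m$, and define $f_j,g_j\in\C(\{z\})$ by
\begin{equation}\label{eqg}
g_j=1+hf_j:=(1+h\f_j)(1+hP_m)\prod_{\ell=j}^{m-1}\frac1{q(1+hQ_\ell)}.
\end{equation}
The family of \cite{D2}, $\S4.3$, is
$$\D_q:=(\dq-f_m)\cdots(\dq-f_1).$$
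The corresponding system is $\dq Y=CY$, where $C$ is obtained from $\wt C^d$ by replacing each $\wt f_j^d$ with $f_j$. Since $P_m-\sum_{\ell=j}^{m-1}(1+Q_\ell)=P_j$, expanding (\ref{eqg}) to the first order in $h$ gives $f_j\to\wt f_j^d$ on $D$. In this sense, $\D_q$ is a $q$-deformation of $\wt\D$.

\begin{lem}\label{lemest}
Let $N:=|\mu_1|+\dots+|\mu_{m-1}|$. The functions $g_j$ are analytic and without zeros on $D$, and for $j<m$ we have there
\begin{equation}\label{eqest}
|1/g_j|\leq M|z|^{-N},\qquad|g_j/g_{j+1}|\leq q^{-N-1}.
\end{equation}
For fixed $q$, the same is true on a punctured disc centered at $0$, whose radius and constant $M$ may depend on $q$.
\end{lem}

\begin{proof}
The leading term of $Q_j$ is $-\a_jz^{\mu_j}$. By \textbf{(A1)} and Lemma~\ref{lemlap}, we may shrink $D$ so that $\Re Q_j\geq N+3$ for $j<m$ and $|\f_j|\leq1$ for all $j$. We may also assume that $|1+hP_m|\geq1/M$ on $D$: either $P_m$ is constant, or, by \textbf{(A2)}, its argument stays away from $\pi$. Since $|1+hQ_\ell|\leq M|z|^{\mu_\ell}$, the first inequality follows from (\ref{eqg}). For the second one, we write, for $h$ small,
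$$\left|\frac{g_{j+1}}{g_j}\right|=q\,|1+hQ_j|\,\frac{|1+h\f_{j+1}|}{|1+h\f_j|}\geq\big(1+(N+3)h\big)(1-h)\geq(1+h)^{N+1}.$$
The last assertion holds because $v_0(g_j)\leq N$ and $v_0(g_j/g_{j+1})=-\mu_j>0$.
\end{proof}

\begin{center}
\textbf{Step 3: The diagonal solutions.}
\end{center}

We solve $\sq u_j=g_ju_j$ one factor at a time, by putting
$$u_j:=c_j\,\Pi_{\f_j}\,E_{P_m}\prod_{\ell=j}^{m-1}\frac1{zE_{Q_\ell}},\qquad c_j\in\C^*.$$
The function $u_j$ is meromorphic on $D$. It is also meromorphic on a punctured neighbourhood of $0$, because $\f_j\in z\C\{z\}$. By Proposition~\ref{propo} and Lemma~\ref{lemE}, it converges on $D$ to a function without zeros, which by (\ref{eqder}) satisfies $\d\wt y=\wt f_j^d\wt y$. We choose the constants $c_j$ so that $u_j\to\wt u_j$.

\begin{center}
\textbf{Step 4: The main result and its proof.}
\end{center}

\begin{theo}\label{theoB}
Let $d$ be admissible, and let $a,\e>0$ be sufficiently small. Then $\wt U^d$ is well defined on $D=D_{d,a,\e}$. There exists $\L(z,q)$ such that the solution $U_\L^{[\l]}$ of $\dq Y=CY$ is independent of $\l$ and satisfies
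$$\lim_{q\to1}U_\L^{[\l]}(z,q)=\wt U^d(z),$$
uniformly on the compact subsets of $D$. The same holds for every other choice of $\L$ for which the diagonal entries converge to $\wt u_1,\dots,\wt u_m$.
\end{theo}

\begin{proof}
Put $U_0:=\Diag(u_j)$ and $R_j:=u_{j+1}/u_j$. The substitution $Y=U_0X$ turns $\dq Y=CY$ into $\dq X=BX$, where the only non zero entries of $B$ are
$$B_{j,j+1}=\frac{u_{j+1}}{\sq u_j}=\frac{R_j}{g_j}.$$
On $D$, and on the punctured disc of Lemma~\ref{lemest}, we have
\begin{equation}\label{eqR}
\rho_{j,n}(z):=\frac{R_j(q^{-n}z)}{R_j(z)}=\prod_{s=1}^n\frac{g_j(q^{-s}z)}{g_{j+1}(q^{-s}z)},\qquad\hbox{so that}\quad|\rho_{j,n}|\leq q^{-n(N+1)}.
\end{equation}

\emph{The limit.} Let $D':=D_{d,a',\e'}$, with $a'<a$ and $\e'<\e$. Since $R_j$ converges on $D$, it is analytic and bounded, uniformly in $q$, on the compact set $K:=\{z\in\overline{D'}\mid|z|\geq a'/2\}$. For $q<2$, every point of $D'$ is of the form $q^{-n}z$, with $z\in K$ and $n\geq0$. By (\ref{eqR}), $R_j$ is then analytic on $D'$, with $|R_j|\leq M|z|^{N+1}$. By (\ref{eqest}), we get $\|B\|\leq M|z|$ on $D'$. Moreover, $B_{j,j+1}\to\wt u_{j+1}/\wt u_j$. Proposition~\ref{propo} gives a solution of $\dq Y=CY$ and its limit:
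$$U:=U_0\Pi_B\to\Diag(\wt u_j)\,\wt\Pi\quad\hbox{on }D'.$$
The matrix $\wt\Pi$ is upper triangular with diagonal entries $1$, and it tends to $\Id$ at $0$. Integrating its differential equation, we find
$$\wt\Pi_{j,k}(z)=\int_0^z\frac{\wt u_{j+1}(t)\wt\Pi_{j+1,k}(t)}{\wt u_j(t)}\,\frac{dt}{t}\qquad(j<k).$$
Thus the functions $\wt u_j\wt\Pi_{j,k}$ satisfy (\ref{eqint}). As $D'$ is arbitrary, $\wt U^d$ is well defined and $U\to\wt U^d$ on $D$.

\emph{The identification with $U_\L^{[\l]}$.} Let us fix $q$. We have $U=VU_0$, where
$$V=(\Id+hB_1)(\Id+hB_2)\cdots,\qquad B_n(z):=U_0(z)B(q^{-n}z)U_0(z)^{-1}.$$
The only non zero entries of $B_n$ are the functions $\rho_{j,n}(z)/g_j(q^{-n}z)$, in position $(j,j+1)$. By (\ref{eqest}) and (\ref{eqR}), they are analytic on the punctured disc, and $\|B_n\|\leq M_q\,q^{-n}|z|^{-N}$ there, for some constant $M_q$. So the product $V$ converges on the whole punctured disc. Any product of $m$ of the matrices $B_n$ vanishes, and expanding $V$ gives
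$$\|V\|\leq\sum_{\ell=0}^{m-1}\big(M_q|z|^{-N}\big)^\ell.$$
Hence $V$ has at most a pole at $0$. Since $\det V=1$, we obtain $V\in\GL_m(\C(\{z\}))$. The valuations of the $g_j$ are strictly decreasing, so Lemma~\ref{lemsplit} gives $\L$ such that $U=U_\L^{[\l]}$ for every $\l$.

Finally, another choice $\L'$ multiplies $U$ on the right by the diagonal matrix $\L^{-1}\L'$. If the diagonal entries of the solution still converge to the $\wt u_j$, then this matrix tends to $\Id$.
\end{proof}

\begin{rem}
The convergence of $V$ comes from the inequalities $v_0(g_1)>\dots>v_0(g_m)$. The opposite order, which is the one required by hypothesis (H2) of the auxiliary Theorem~4.5 of \cite{D2}, generally produces divergent series. We neither use nor reprove that auxiliary theorem.
\end{rem}

\subsection{Two examples.}\label{sec43}
The following examples play no role in the proofs. They show that the assumption on $d$ in Theorem~\ref{theoB} cannot be removed.

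\begin{ex}
Let $\wt\D:=(\d-1)(\d-z^{-1})(\d-z^{-2})(\d-z^{-3})$. Condition \textbf{(A1)} requires $\cos d$, $\cos2d$ and $\cos3d$ to be negative. This is impossible, because
$$\cos d+\cos3d=2\cos d\,\cos2d.$$
By Step~1, there is no sector on which all the integrals (\ref{eqint}) converge. So Corollary~4.12 of \cite{D2}, which asserts the existence of such a sector, fails for this operator. (Lemma~4.11 of \cite{D2} is printed with the opposite sign in the exponentials; in that form, it fails once each $\wt f_j$ is replaced by $-\wt f_j$.) Theorem~\ref{theoA} still provides a $q$-deformation of every basis of solutions.
\end{ex}

\begin{ex}
Let $m=2$, $\wt f_1:=-(1+i)z^{-2}$ and $\wt f_2:=-z^{-1}$. The direction $0$ satisfies \textbf{(A1)} but not \textbf{(A2)}, and the nearby directions are admissible. We have $\f_1=\f_2=0$, so $\D_q$ does not depend on the direction. By the proof of Theorem~\ref{theoB}, for every $\L$, the quotient of the two entries of the second column of $U_\L^{[\l]}$ is
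$$V_{1,2}(z)=h\sum_{n\geq1}\frac{\rho_{1,n}(z)}{g_1(q^{-n}z)},$$
and this series converges to a meromorphic function on $\C^*$. Here $g_2=1-h/z$, while $g_1/g_2$ has no zero and no pole on $\R_{>0}$. So the $n$-th term has exactly one pole on $\R_{>0}$, at $q^nh$, and all these points are poles of $V_{1,2}$. They meet any given open interval of $\R_{>0}$ when $q$ is close to $1$. Therefore $U_\L^{[\l]}$ cannot converge to $\wt U^d$ on a sector that meets $\R_{>0}$.
\end{ex}

\end{document}
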